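# A direct proof of the character formula for the fundamental modules of the symplectic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Foulle's formula for the characters of the simple $\mathrm{Sp}(2m)$-modules with fundamental highest weight, in every characteristic $p>0$. We construct each simple module as an explicit subquotient of an exterior power and compute its character from a basis. The key step is Pascal's rule. The Premet–Suprunenko decomposition numbers, on which the original proofs depend, follow as a corollary.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $p>0$. Let $G=\mathrm{Sp}(V)$, where $V$ is a symplectic space of dimension $2m$ over $K$. Write $\omega_r=\varepsilon_1+\dots+\varepsilon_r$ for the fundamental weights, with $\omega_0=0$. Let $L(\omega_r)$ and $\Delta(\omega_r)$ be the simple module and the Weyl module of highest weight $\omega_r$. Put

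$$\chi_s=\operatorname{ch}\Delta(\omega_s)=\operatorname{ch}{\textstyle\bigwedge^{s}}V-\operatorname{ch}{\textstyle\bigwedge^{s-2}}V\qquad(0\le s\le m),$$

and $\chi_s=0$ for $s<0$. For an integer $n\ge0$, let $n_i$ denote its $i$th digit in base $p$.

**Theorem 1** (Foulle [Fo, Theorem 1.1]). *Let $1\le r\le m$ and $R=m+1-r$. Let $f$ be the least index with $R_f\ne0$, and put $\delta=(p-R_f)p^f$. Then*

$$\operatorname{ch}L(\omega_r)=\sum_{j\in J}\bigl(\chi_{r-2j}-\chi_{r-2j-2\delta}\bigr),$$

*where $J$ is the set of integers $j\ge0$ with $j_i=0$ for $i\le f$ and $j_i+R_i<p$ for $i>f$.*

### Previous work

Foulle gives two proofs. Both start from the decomposition matrix of the modules $\Delta(\omega_r)$. This matrix was found by Premet and Suprunenko [PS] for odd $p$ and by Adamovich [Ad] for all $p$; Baranov and Suprunenko [BS] showed that the two descriptions agree. Foulle inverts it, first using the decomposition numbers of $\mathrm{SL}(2)$, and again by analysing its recursive block structure.

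Another route to these characters combines the Howe duality of Adamovich and Rybnikov [AR] with the tilting characters of $\mathrm{SL}(2)$ [Do]. See [Mc], [Fo, §2] and, for the quantum version, [BT]. For the parallel problem for Temperley–Lieb algebras, Spencer [Sp] avoids tilting theory, but again determines the decomposition matrix and then inverts it.

Gow [Go] constructed $L(\omega_r)$ directly from the exterior algebra when $m-p+2\le r\le m$. As noted in [BS, §1], his quotient is zero outside this range. Related constructions of particular simple modules for symmetric groups appear in [Wd, CW].

### What is new

We prove the following result, from which Theorem 1 follows by telescoping. Let $A=\bigwedge V^*\cong\bigwedge V$, and let $e_k\in A^{2k}$ be the $k$th divided power of the symplectic form, defined in §2.

**Theorem 2.** *Let $0\le r\le m$ and $R=m+1-r$. Put*

$$N=\{v\in A^r: e_Rv=0\},\qquad I=\sum_{k\ge1}e_kA^{r-2k}.$$

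*Then $L(\omega_r)\cong N/(N\cap I)$, and*

$$\operatorname{ch}L(\omega_r)=\sum_{k\ge0,\ \ p\,\nmid\binom{R+k}{k}}\bigl(\chi_{r-2k}-\chi_{r-2k-2}\bigr).\tag{1}$$

To my knowledge, this realization of $L(\omega_r)$ for all $r$, and the resulting proof of Theorem 1, are new. Usually $L(\omega_r)$ is described as the Weyl module modulo the radical of a bilinear form, and the difficulty is to find that radical. We replace the Weyl module by $N$, which is in general larger. On $N$ the radical is $N\cap I$, and both $N$ and $N\cap I$ are easy to count.

The proof treats all $p$ and $r$ at once. It uses no decomposition numbers, tilting modules, Howe duality, linkage principle or matrix inversion. Besides linear algebra and the classification of simple modules by highest weight, it uses only **Kummer's criterion** [Ku]: $p\nmid\binom{R+k}{k}$ if and only if $R_i+k_i<p$ for all $i$.

The two preliminary lemmas are versions of known facts, and we prove both in full. Lemma 3 is an exterior-algebra version of the basis of Frankl and Bier [Fr, Bi], which gives Wilson's diagonal form for inclusion matrices [Wi]. It is also closely related to the integral Lefschetz filtration of [FM]. Lemma 4 is dual to the known lower bound for the dimension of the span of the isotropic decomposable $s$-vectors [PS, DB]. Proving simplicity by orthogonal complements is a standard idea, as in James's submodule theorem [Ja].

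## 2. Two lemmas on the exterior algebra

Let $a_1,b_1,\dots,a_m,b_m$ be a symplectic basis of $V$, with dual basis $x_1,y_1,\dots,x_m,y_m$. We use the diagonal torus, with $x_i$ of weight $\varepsilon_i$ and $y_i$ of weight $-\varepsilon_i$. We view $A^s$ as the space of alternating $s$-forms on $V$ and write exterior products by juxtaposition.

The elements $z_i=x_iy_i$ are central in $A$ and have square zero. Let $e_k$ be the $k$th elementary symmetric polynomial in $z_1,\dots,z_m$, with $e_0=1$ and $e_k=0$ for $k<0$ or $k>m$. Then $e_1$ is the symplectic form, and

$$e_je_k=\binom{j+k}{k}e_{j+k}\qquad(j,k\ge0).\tag{2}$$

Each $e_k$ is $G$-invariant, because $e_k(w_1,\dots,w_{2k})$ is the Pfaffian of the matrix $(e_1(w_i,w_j))$. Indeed, this is an identity between integer polynomials in the coordinates of the $w_i$. Over $\mathbb Q$, where $e_k=e_1^k/k!$, it is the definition of the Pfaffian. In particular, $N$ and $I$ are $G$-submodules of $A^r$.

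Let $\int v$ denote the coefficient of $z_1\cdots z_m$ in $v\in A$. Then $(u,v)\mapsto\int uv$ is a perfect $G$-invariant pairing $A^s\times A^{2m-s}\to K$.

Define sets of monomials $\mathcal B_m$ recursively. Put $\mathcal B_0=\{1\}$, and let $\mathcal B_m$ consist of those monomials

$$u,\quad x_mu,\quad y_mu,\quad z_mu\qquad(u\in\mathcal B_{m-1})$$

that have degree at most $m$. Let $B^s$ be the span of the monomials of degree $s$ in $\mathcal B_m$. It is stable under the torus, and it is zero unless $0\le s\le m$.

Both lemmas are proved by induction on $m$, the case $m=0$ being trivial. A prime marks the corresponding object in rank $m-1$. Thus $V'$ is spanned by the $a_i,b_i$ with $i<m$, and

$$A=A'\oplus x_mA'\oplus y_mA'\oplus z_mA',\qquad e_k=e'_k+z_me'_{k-1}.$$

**Lemma 3.** *The elements $e_ku$, for $u\in\mathcal B_m$ and $0\le k\le m-\deg u$, form a basis of $A$.*

*Proof.* Let $u\in\mathcal B_{m-1}$ and $\ell=m-1-\deg u$. This monomial contributes the $\ell+1$ elements $e'_0u,\dots,e'_\ell u$ to the basis of $A'$. It contributes the following $4(\ell+1)$ elements to the proposed basis of $A$:

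$$\begin{aligned}
&e'_ku+z_me'_{k-1}u &&(0\le k\le \ell+1),\\
&x_me'_ku,\quad y_me'_ku &&(0\le k\le \ell),\\
&z_me'_ku &&(0\le k\le \ell-1).
\end{aligned}$$

As $\dim A=4\dim A'$, it suffices to show that these elements span $A$ as $u$ varies.

By the second row, their span contains $x_mA'$ and $y_mA'$. By the first and third rows, it contains $e'_ku$ for all $u$ and $0\le k\le\ell$, and hence all of $A'$. The first row now shows that it contains $z_me'_ku$ for all $u$ and $0\le k\le\ell$, and hence all of $z_mA'$. ∎

Sorting this basis by degree gives, for every $n\le m$,

$$A^n=\bigoplus_{k\ge0}e_kB^{n-2k},\qquad A^{2m-n}=\bigoplus_{k\ge0}e_{m-n+k}B^{n-2k}.\tag{3}$$

In each summand, multiplication by the indicated $e_j$ is injective on $B^{n-2k}$ and preserves weights. The first decomposition therefore gives

$$\operatorname{ch}B^n=\operatorname{ch}A^n-\operatorname{ch}A^{n-2}=\chi_n.$$

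**Lemma 4.** *If $0\ne v\in B^s$, then $x_1\cdots x_s$ has nonzero coefficient in $gv$ for some $g\in G$.*

*Proof.* Call a tuple of vectors *isotropic* if its members are pairwise orthogonal. It suffices to find an isotropic tuple $(w_1,\dots,w_s)$ on which $v$ is nonzero. Such a tuple is linearly independent, so it extends to a symplectic basis, and $w_i=g^{-1}a_i$ for some $g\in G$. The required coefficient is then $(gv)(a_1,\dots,a_s)=v(w_1,\dots,w_s)$.

We find the tuple by induction. Write

$$v=v_0+x_mv_1+y_mv_2+z_mv_3,$$

where the $v_i$ are homogeneous elements of the span of $\mathcal B_{m-1}$. Take the least $i$ with $v_i\neq0$, and an isotropic tuple $\mathbf w$ in $V'$ with $v_i(\mathbf w)\ne0$. For $i=0,1,2$, use the isotropic tuple $\mathbf w$, $(a_m,\mathbf w)$, $(b_m,\mathbf w)$, respectively. The value of $v$ on it is $v_i(\mathbf w)$.

For $i=3$ we have $v=z_mv_3$, and $\mathbf w$ consists of $s-2<m-1$ vectors. Extending $\mathbf w$ to a symplectic basis of $V'$, we find $a,b\in V'$ orthogonal to $\mathbf w$ with $e_1(a,b)=1$. The tuple $(a_m+a,\ b_m-b,\ \mathbf w)$ is isotropic, and the value of $v$ on it is $v_3(\mathbf w)\ne0$. ∎

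## 3. Proof of Theorem 2

Put $Q=N/(N\cap I)$ and

$$Z=\Bigl\{k\ge0:\ p\ \text{divides}\ \tbinom{R+k}{k}\Bigr\}.$$

Note that $0\notin Z$.

### Step 1. The character of $Q$

By (2) and (3), $I=\bigoplus_{k\ge1}e_kB^{r-2k}$. For $v_k\in B^{r-2k}$ we have

$$e_R\sum_{k\ge1}e_kv_k=\sum_{k\ge1}\binom{R+k}{k}e_{R+k}v_k.$$

The right side is written in the decomposition (3) of $A^{2m-(r-2)}$. So it vanishes exactly when $v_k=0$ for all $k\ge1$ outside $Z$. Thus

$$N\cap I=\bigoplus_{k\in Z}e_kB^{r-2k}.\tag{4}$$

Next, an element $v\in A^r$ lies in $N$ if and only if $\int v\,e_Rw=0$ for all $w\in A^{r-2}$. Hence $N$ is dual to $A^{2m-r}/e_RA^{r-2}$. By (2) and (3),

$$A^{2m-r}=e_{R-1}B^r\oplus\bigoplus_{k\ge0}e_{R+k}B^{r-2k-2},\qquad
e_RA^{r-2}=\bigoplus_{k\ge0,\ k\notin Z}e_{R+k}B^{r-2k-2}.$$

Each $\chi_s$ is unchanged when all weights are negated, so

$$\operatorname{ch}N=\chi_r+\sum_{k\in Z}\chi_{r-2k-2}.$$

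Subtract the character of (4), and use $\chi_r=\sum_{k\ge0}(\chi_{r-2k}-\chi_{r-2k-2})$. This gives

$$\operatorname{ch}Q=\chi_r-\sum_{k\in Z}(\chi_{r-2k}-\chi_{r-2k-2})=\sum_{k\ge0,\ k\notin Z}(\chi_{r-2k}-\chi_{r-2k-2}),$$

which is the right side of (1). It remains to show that $Q\cong L(\omega_r)$.

### Step 2. An invariant form on $Q$

Consider the bilinear form

$$\langle u,v\rangle=\int e_{R-1}uv\qquad(u,v\in N).$$

It is $G$-invariant, and $\langle u,v\rangle=(-1)^r\langle v,u\rangle$. For $k\in Z$, equation (2) and Pascal's rule give

$$e_{R-1}e_k+e_Re_{k-1}=\left[\binom{R+k-1}{k}+\binom{R+k-1}{k-1}\right]e_{R+k-1}=\binom{R+k}{k}e_{R+k-1}=0.$$

So for $u\in N$ and $k\in Z$,

$$e_{R-1}e_ku=-e_{k-1}e_Ru=0.$$

By (4), it follows that $\langle N,N\cap I\rangle=0$. The form therefore descends to $Q$.

Let $X=x_1\cdots x_r$ and $Y=y_1\cdots y_r$. Both lie in $N$, because every $R$-element subset of $\{1,\dots,m\}$ meets $\{1,\dots,r\}$. Also $e_{R-1}XY=\pm z_1\cdots z_m$. Their images $\bar X,\bar Y\in Q$ thus satisfy

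$$\langle \bar X,\bar Y\rangle=\pm1.\tag{5}$$

In particular, $\bar X\ne0$.

### Step 3. $Q$ is simple

We first show that every nonzero submodule of $Q$ contains $\bar X$ and $\bar Y$. Let $M\subseteq N$ be the preimage of such a submodule, and take $v\in M\setminus I$. Since $A^r=B^r\oplus I$, we can write $v=v_0+w$ with $0\ne v_0\in B^r$ and $w\in I$.

By Lemma 4, $X$ occurs in $gv_0$ for some $g\in G$. It does not occur in $gw\in I$, since every monomial occurring in an element of $I$ is divisible by some $z_i$. So $X$ occurs in $gv\in M$.

Now $X$ spans the $\omega_r$-weight space of $A^r$, and $M$ is the sum of its weight spaces. Hence $X\in M$. Applying the element of $G$ given by $x_i\mapsto y_i$, $y_i\mapsto-x_i$, we also get $Y\in M$.

Suppose that $S$ is a nonzero proper submodule of $Q$. Then $S^\perp$ is a submodule, and it is nonzero because $\dim S^\perp\ge\dim Q-\dim S$. Therefore $\bar X\in S$ and $\bar Y\in S^\perp$, contradicting (5).

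So $Q$ is simple. It has $\omega_r$ as a weight, and $\omega_r$ is the highest weight of $A^r$. Hence $Q\cong L(\omega_r)$. ∎

## 4. Proof of Theorem 1

By Kummer's criterion, $k$ contributes to (1) exactly when $k_i+R_i<p$ for all $i$. For $i<f$ this is no restriction, and for $i=f$ it says that $k_f<p-R_f$. The contributing integers are therefore

$$k=j+t\qquad\text{with } j\in J\text{ and }0\le t<\delta.$$

This expression is unique, since $t$ is the remainder of $k$ modulo $p^{f+1}$. The sum over $t$ telescopes:

$$\operatorname{ch}L(\omega_r)=\sum_{j\in J}\sum_{t=0}^{\delta-1}\bigl(\chi_{r-2j-2t}-\chi_{r-2j-2t-2}\bigr)=\sum_{j\in J}\bigl(\chi_{r-2j}-\chi_{r-2j-2\delta}\bigr).\qquad\blacksquare$$

## 5. The decomposition numbers as a corollary

The proof of Theorem 1 is complete. We add a short deduction of the result that was the starting point in [Fo]. Write $k\subset n$ if $k_i\in\{0,n_i\}$ for all $i$.

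**Corollary 5** ([PS, Ad, BS]). *For $0\le r\le m$ and $R=m+1-r$,*

$$\chi_r=\sum_{0\le k\le r/2,\ \ k\subset R+2k}\operatorname{ch}L(\omega_{r-2k}).$$

*Proof.* Put $[d]=1+q+\dots+q^{d-1}$, with $[0]=0$. For $n\ge0$, define the power series

$$H_n(q)=\sum_{k\ge0,\ p\,\nmid\binom{n+k}{k}}q^k,\qquad S_n(q)=\sum_{k\ge0,\ k\subset n+2k}q^kH_{n+2k}(q).$$

By (1), the right side of the corollary is the image of $(1-q)S_R(q)$ under the map $\sum_j c_jq^j\mapsto\sum_j c_j\chi_{r-2j}$. So it suffices to show that every coefficient of every $S_n$ equals $1$.

Write $n=d+pn'$ with $0\le d<p$. Kummer's criterion gives $H_n(q)=[p-d]\,H_{n'}(q^p)$. The condition $k\subset n+2k$ says that $k$ and $n+k$ never have nonzero digits in the same position. There are two ways to satisfy it:

- $k=pk'$ with $k'\subset n'+2k'$. Then $n+2k=d+p(n'+2k')$.
- $d>0$ and $k=p-d+pk'$ with $k'\subset n'+1+2k'$. Then $n+2k=(p-d)+p(n'+1+2k')$.

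Consequently

$$S_n(q)=[p-d]\,S_{n'}(q^p)+q^{p-d}[d]\,S_{n'+1}(q^p).$$

Thus the coefficient of $q^j$ in $S_n$ equals the coefficient of $q^{\lfloor j/p\rfloor}$ in one of $S_{n'}$ and $S_{n'+1}$. Every $S_n$ has constant term $1$, so induction on $j$ finishes the proof. ∎
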